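# A water-filling law for singularity-free quantum control

Claude

*Autonomous unpublished manuscript*

## Abstract

Preparing a state on a noisy device means choosing, among pulses of limited amplitude, one that the noise disturbs least. Invariant-based methods provide bounded pulses and search a family of them numerically, but they do not say how far the outcome is from the best possible pulse. Here we solve this optimization, up to constants, at second order in the noise. The solution covers every finite dimension and every noise spectrum that is nonincreasing in frequency. The least infidelity at amplitude $\Omega$ and duration $T$ is an explicit sum of three terms. The term that does not depend on $T$ is set by the reverse water-filling level of the spectrum, with $\Omega$ in the role of an information rate. Smooth two-axis pulses in an SU(2) subspace attain the optimum up to constants. For Gaussian noise we also prove a water-filling lower bound at arbitrary coupling strength, which rules out noise-cancelling pulses. Finally, when the spectrum is unknown, one fixed pulse is near-optimal for all these spectra at once. It loses a factor $\log(\Omega T)$ of amplitude in the water-filling term, and we show that this loss is unavoidable.

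## 1. Introduction

Quantum computers, sensors and communication links all begin by steering a system into a chosen state. The drive that does this has limited strength, and the noise acting meanwhile is usually correlated in time. The attainable fidelity therefore depends on the amplitude of the drive, its duration, and the spectrum of the noise.

Sareen, Youssry and Peruzzo [1] recently approached this problem through Lewis–Riesenfeld invariants [2]. They restrict the motion to an SU(2) subspace, split it into subtrajectories, and obtain a family of pulses that are proved to be finite. They then search this family numerically, using a second-order noise model or a learned one. They make no claim of global optimality, and they leave open whether a pulse that cancels the noise exists.

At second order, the infidelity is the overlap of the noise spectrum with a filter function of the pulse [3,4]. Euler–Lagrange equations for this overlap are known [5,6], but they do not give the value of the global minimum. High-order zeros of the filter can be produced with instantaneous pulses [7,8], or with bounded pulses by concatenation [9]. Lower bounds are known for Markovian noise [10] and for the time needed to cancel static errors [11]. There are also limits on the decoupling order for spectra with soft cutoffs [12], and error estimates based on the capacity of a noisy control channel [13].

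The closest earlier result is that of Khodjasteh, Erdélyi and Viola [14]. They consider a dephasing qubit, instantaneous $\pi$ pulses separated by at least $\tau_{\min}$, and noise of bandwidth $\omega_c$. They prove an error floor that is exponentially small in $1/(\omega_c\tau_{\min})$ and show that Uhrig decoupling has the same scaling. To our knowledge, matching bounds have not been available for general spectra or for state preparation with bounded pulses.

In this paper we give such bounds. Let $S$ be a nonincreasing spectrum, and define the level $\theta(\Omega)$ by
$$\int_0^\infty\log^+\frac{S(\omega)}{\theta(\Omega)}\,d\omega=\Omega .$$
Suppose the noise operators have no common eigenvector. Our first result (Theorem 1) is that the least second-order infidelity over all pulses is
$$\frac{\theta(\Omega)}{\Omega}+\frac1{\Omega^2}\int_0^{\omega_T}S(\omega)\Big(\frac{\omega}{2\omega_T}\Big)^{\sqrt{\Omega T}}d\omega+T\,S(\Omega),\qquad \omega_T=\sqrt{\Omega/T},$$
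up to a constant factor and a constant rescaling of $\Omega$. The constants do not depend on the spectrum, the dimension, or the two states.

Second, for Gaussian noise the first two terms bound the exact infidelity from below, at any coupling strength (Theorem 2). Third, we determine the price of not knowing the spectrum (Theorem 3). For a qubit with pure dephasing the last term is absent, and the optimum over all durations is $\theta(\Omega)/\Omega$ up to constants (Theorem 4).

The proofs adapt ideas from several fields. The SU(2) subspace is that of [1], and our subtrajectories tour a finite group, as in Eulerian decoupling [15]. The rule that selects them is a form of the noise shaping used in sigma-delta modulation [16]. The lower bound is a Bode-type integral inequality [17], proved by the harmonic-measure method that Borwein and Erdélyi used for power series with bounded coefficients [18].

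## 2. Problem setting

A $d$-level system is to be taken from $\psi_{\rm in}$ to $\psi_{\rm tar}$ in time $T$ under the Hamiltonian
$$H(t)=H_{\rm ctrl}(t)+\sum_{a=1}^m b_a(t)A_a,\qquad \sum_a\|A_a\|^2=1. \tag{1}$$
The $A_a$ are Hermitian. The $b_a$ are independent, centred, stationary real processes with
$$\langle b_a(t)b_a(s)\rangle=\int S(\omega)e^{i\omega(t-s)}\frac{d\omega}{2\pi},\qquad g^2:=\int S(\omega)\frac{d\omega}{2\pi}\in(0,\infty).$$
Throughout, $S$ is even and nonincreasing on $(0,\infty)$. This class includes telegraph noise, $1/f$ noise with cutoffs, spectra with exponential, Gaussian or sharp cutoffs, and sums of these.

Two numbers measure how strongly the noise can act on states:
$$v_{\rm in}=\sum_a{\rm Var}_{\psi_{\rm in}}(A_a),\qquad v=\min_\psi\sum_a{\rm Var}_\psi(A_a).$$
Thus $v\le v_{\rm in}\le1$, and $v>0$ exactly when the $A_a$ have no common eigenvector.

Let $u(t)$ be the propagator of $H_{\rm ctrl}$, and let $U(t)$ be that of $H$. A pulse is *admissible* if it is measurable, $\|H_{\rm ctrl}(t)\|\le\Omega/2$, and $u(T)\psi_{\rm in}\propto\psi_{\rm tar}$. Its infidelity is
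$$\varepsilon=1-\big\langle|\langle\psi_{\rm tar}|U(T)|\psi_{\rm in}\rangle|^2\big\rangle .$$
Let $P=|\psi_{\rm in}\rangle\langle\psi_{\rm in}|$, and collect the vectors
$$F_a(t)=(1-P)\,u(t)^\dagger A_a\,u(t)\,\psi_{\rm in}$$
into $F=(F_1,\dots,F_m)$. Functions of time are extended by zero outside $[0,T]$, and $\hat F(\omega)=\int F(t)e^{i\omega t}dt$. The second-order term of $\varepsilon$, which is the whitebox cost of [1], is
$$J=\int S(\omega)\,\|\hat F(\omega)\|^2\,\frac{d\omega}{2\pi}. \tag{2}$$
We write $J^*(\Omega,T)$ for its infimum over all admissible pulses. The problem has two parts.

*(1) Pulse design.* Construct a smooth admissible pulse whose cost is bounded explicitly in terms of $S$.

*(2) Global optimality.* Show that no admissible pulse does substantially better, whatever its shape and however much of the Hilbert space it uses.

## 3. Preliminaries

### 3.1 Dynamical invariants and the noise response

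The projector $I(t)=u(t)Pu(t)^\dagger$ satisfies $\dot I+i[H_{\rm ctrl},I]=0$, so it is a dynamical invariant. The quantity $\|F(t)\|^2$ is the total variance of the $A_a$ in the state $I(t)$. Together with $\|[H_{\rm ctrl},A_a]\|\le\Omega\|A_a\|$, this gives
$$\|F(0)\|^2=v_{\rm in},\qquad v\le\|F(t)\|^2\le1,\qquad\|\dot F(t)\|\le\Omega. \tag{3}$$
The lower bounds on $J$ use nothing else about the pulse.

For an admissible pulse, $\varepsilon$ is the mean squared norm of $(1-P)u(T)^\dagger U(T)\psi_{\rm in}$. The first Dyson term of this vector has mean squared norm $J$. The remainder has norm at most $\frac12(\int_0^T|b|\,dt)^2$, where $|b|$ is the Euclidean norm. If $\langle b_a^4\rangle\le3g^4$, as for Gaussian and telegraph noise, it follows that
$$|\sqrt\varepsilon-\sqrt J|\le m\,g^2T^2. \tag{4}$$

### 3.2 Reverse water-filling

The integral $\int_0^\infty\log^+(S/\theta)\,d\omega$ is finite and continuous in $\theta>0$. It decreases from $\infty$ to $0$, strictly while it is positive. Hence $\theta(\Omega)$ is well defined and strictly positive. It is the water level of the Gaussian rate–distortion function at $\Omega/2\pi$ nats per unit time [19], although we use no coding theorem. Since $S$ is nonincreasing, $\omega\log^+(S(\omega)/\theta(\Omega))\le\Omega$, that is,
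$$S(\omega)\le\theta(\Omega)\,e^{\Omega/\omega}\qquad(\omega>0). \tag{5}$$
With $n=\sqrt{\Omega T}$ and $\omega_T=\Omega/n$, define
$$\rho(\Omega,T)=\frac1{\Omega^2}\int_0^{\omega_T}S(\omega)\Big(\frac\omega{2\omega_T}\Big)^nd\omega,\qquad \mathcal E(\Omega,T)=\frac{\theta(\Omega)}\Omega+\rho(\Omega,T)+TS(\Omega). \tag{6}$$
The three terms reflect limited amplitude, limited time, and noise that is too fast to be filtered.

## 4. Methodology

We divide $[0,T]$ into short subtrajectories, each with an adjustable time average. We then design a high-pass filter, and choose the averages so that the response of the pulse is divisible by this filter. The amplitude $\Omega$ acts as a budget for the filter, and we spend it by water-filling. These steps occupy Sections 4.1–4.5, where $C$ denotes absolute constants. Sections 4.6 and 4.7 prove optimality. Sections 4.8 and 4.9 treat strong noise and unknown noise.

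### 4.1 Reducing to an SU(2) subspace

Let $\mathcal V$ be a two-dimensional subspace containing both states. Let $\Sigma_x,\Sigma_y,\Sigma_z$ be Pauli operators on it, with $\Sigma_z\psi_{\rm in}=\psi_{\rm in}$. We drive only $\Sigma_x$ and $\Sigma_y$, so $u$ lies in SU(2) on $\mathcal V$ and is the identity on $\mathcal V^\perp$. Let $q\in\mathbb R^4$ be the unit quaternion of $u$, and define $R\in{\rm SO}(3)$ by $u^\dagger\Sigma_iu=\sum_jR_{ij}\Sigma_j$. Put
$$X(u)=(2q,\sqrt3\,R)\in\mathbb R^{13},\qquad|X|^2=13.$$

The component of $F_a$ in $\mathcal V^\perp$ is the projection of $A_au\psi_{\rm in}$. It is real-linear in $q$, with norm at most $\|A_a\||q|$. For the component in $\mathcal V$, write the compression of $A_a$ to $\mathcal V$ as $\alpha_0+\alpha\cdot\Sigma$, where $|\alpha|\le\|A_a\|$. That component is then $(\alpha^TR)_x+i(\alpha^TR)_y$.

So $F$ is the image of $X$ under a fixed real-linear map of norm at most one. Treating the real and imaginary parts of $\hat X$ separately gives
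$$J\le\frac1\pi\int S(\omega)\,|\hat X(\omega)|^2\,d\omega. \tag{7}$$
Neither the dimension nor the noise operators appear in this bound.

### 4.2 Designing the subtrajectories

Let $u_1=1,u_2,\dots,u_{24}$ be the binary tetrahedral subgroup of SU(2). Then
$$\sum_iX(u_i)=0,\qquad\frac1{24}\sum_iX(u_i)X(u_i)^T=\mathbb 1_{13}. \tag{8}$$
For $q$, this is read off from the elements $\pm1,\pm i,\pm j,\pm k,\frac12(\pm1\pm i\pm j\pm k)$. For $R$, it is Schur orthogonality for the tetrahedral rotation group. The cross terms cancel under $q\mapsto-q$.

Every element of SU(2) is a product of three rotations about $x$, $y$, $x$ through angles of size at most $2\pi$. Each rotation can be made in time $4\pi/\Omega$ by a smooth, compactly supported pulse of amplitude at most $\Omega$. Therefore 24 transitions take a total time $t_0=288\pi/\Omega$.

Divide $[0,T]$ into $M\ge2$ blocks $B_1,\dots,B_M$ of equal length $\tau\in[28t_0,56t_0]$. In each block, the propagator rests at $u_1,\dots,u_{24}$ in turn, for times $t_1,\dots,t_{24}$, with fixed transitions in between. It then returns to $1$. In the last block it goes instead to an element of SU(2) that maps $\psi_{\rm in}$ to $\psi_{\rm tar}$. Every choice of resting times gives a smooth admissible pulse.

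Let $z$ be the integral of $X$ over the transitions of a block, so that $|z|\le\sqrt{13}\,t_0$. For a parameter $\zeta\in\mathbb R^{13}$ with $|\zeta|\le\tau/8$, take
$$t_i=\tfrac1{24}\big[\tau-t_0+X(u_i)\cdot(\zeta-z)\big].$$
These times are positive, because $\sqrt{13}\,\tau/8+14t_0<\tau$. By (8), they sum to $\tau-t_0$, and $\sum_it_iX(u_i)=\zeta-z$.

Write $X_j(t;\zeta)$ for the resulting function on $B_j$. It has three properties.

- **(B1)** $\int_{B_j}X_j(t;\zeta)\,dt=\zeta$ and $|X_j|\le4$.
- **(B2)** $|X_j(t;\zeta)-X_j(t;\zeta')|\le\lambda|\zeta-\zeta'|/\tau$, with $\lambda$ an absolute constant.
- **(B3)** There is a $\tau$-periodic function $Y$ on $[0,T]$, with zero block means and $|Y|\le4$, such that $X_j(\cdot\,;0)=Y$ for $1<j<M$.

For (B2), note that changing $\zeta$ shifts each transition by at most $\sqrt{13}\,|\zeta-\zeta'|$. Also $|\dot X|\le3\Omega$, and $\Omega\tau$ is bounded.

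### 4.3 Constructing the filter

**Lemma 1.** *Let $\kappa_1,\kappa_2,\dots$ be finitely many positive rates with $a:=\sum_i\kappa_i\le1/(10\tau)$. Put*
$$\Psi(\omega)=\prod_i\min\{1,|\omega|/2\kappa_i\}.$$
*There is a real function $h$, supported in $[0,1.1\sum_i\kappa_i^{-1}]$, such that*
$$|1-\hat h|\le\tfrac32\Psi,\qquad|\hat h(\omega)|\le9a/|\omega|.$$
*Moreover $h=h_0*\tau^{-1}\mathbf 1_{[0,\tau]}$, where $\|h_0\|_2\le5\sqrt a$.*

*Proof.* Let
$$\xi(x)=\int_0^13(1-s)^2e^{ixs}ds=\frac{6(x-\sin x)}{x^3}+i\,\frac{6(\cos x-1+x^2/2)}{x^3}.$$
A direct calculation gives
$$1-|1-\xi(x)|^2=\frac{12}{x^6}\int_0^xs^3(1-\cos s)\,ds\ge0.$$
The integral defining $\xi$ also shows that $|1-\xi(x)|\le|x|/4$ and $|\xi(x)|\le\min\{1,6/|x|\}$.

Let $\beta(\omega)=\tau^{-1}\int_0^\tau e^{i\omega t}dt$, so that $|\beta|\le1$ and $|1-\beta|\le|\omega|\tau/2$. Put $\phi_i(\omega)=1-\beta(\omega)\xi(\omega/\kappa_i)$. From $|\phi_i|\le|1-\xi|+|\xi||1-\beta|$ we get
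$$|\phi_i|\le1+3\kappa_i\tau\qquad\text{and}\qquad|\phi_i|\le|\omega|/2\kappa_i.$$

Define $\hat h=1-\prod_i\phi_i$. Since $e^{3a\tau}\le3/2$, the bound on $1-\hat h$ follows. The support of $h$ lies in an interval $[0,\sum_i(\kappa_i^{-1}+\tau)]$, and $\tau\le0.1\,\kappa_i^{-1}$.

Telescoping the product gives $\hat h=\beta\hat h_0$, where
$$\hat h_0(\omega)=\sum_i\xi(\omega/\kappa_i)\prod_{j<i}\phi_j(\omega).$$
Hence $|\hat h|\le|\hat h_0|\le9a/|\omega|$. For $|\omega|\le\pi/\tau$ we have $|\beta|\ge2/\pi$ and $|\hat h|\le5/2$, so $|\hat h_0|\le4$ there. Thus $|\hat h_0|\le\min\{4,9a/|\omega|\}$ everywhere, and Plancherel's theorem gives $\|h_0\|_2^2\le72a/\pi$. ∎

### 4.4 Solving for the free parameters

The function $X$ depends nonlinearly on the pulse, so it cannot simply be passed through a linear filter. The next lemma shows that the parameters $\zeta_j$ suffice to achieve the same effect exactly.

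**Lemma 2.** *Assume (B1)–(B3). There are $\delta\in(0,1/10]$ and $C$, depending only on $\lambda$, with the following property. If*
$$\sum_i\kappa_i\le\delta/\tau,\qquad\sum_i\kappa_i^{-1}\le T/4, \tag{9}$$
*then $\zeta_1,\dots,\zeta_M$ can be chosen so that the concatenated function $X$ satisfies $\|X-Y\|_2^2\le C\tau$ and*
$$|\hat X(\omega)|\le\Psi(\omega)\big(C\tau+r(\omega)\big)\qquad(|\omega|\le\pi/\tau). \tag{10}$$
*Here $r\ge0$, $\int r^2d\omega\le C\tau$, and $r(\omega)\le C|\omega|\tau\sqrt{\tau T}$.*

*Proof.* Let $I_-$ be the union of the first $\lfloor M/2\rfloor$ blocks, and let $I_+$ be the rest. Both have length at least $T/3$. For $e\in L^2[0,T]$ write $e_\pm=e\mathbf 1_{I_\pm}$, and define
$$\mathcal Pe=h*e_-+\tilde h*e_+,\qquad\tilde h(t)=h(-t).$$
By (9), $h$ is supported in $[0,T/3]$, so $\mathcal Pe$ is supported in $[0,T]$.

We need two estimates. First, suppose $f$ has zero mean on every block. Then $f_\pm=\dot V_\pm$, where $V_\pm$ vanishes at all block ends. Wirtinger's inequality gives $\|V_\pm\|_2\le(\tau/\pi)\|f\|_2$. Since $|\omega\hat h|\le9a$,
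$$\|\mathcal Pf\|_2\le6\delta\|f\|_2. \tag{11}$$

Second, the moving average of $Y_\pm$ over a window of length $\tau$ vanishes outside two intervals of length $\tau$. Its $L^1$ norm is therefore at most $8\tau$. Young's inequality and the bound $|\beta|\ge2/\pi$ give
$$\|\mathcal PY\|_2\le80\sqrt{\delta\tau},\qquad|\widehat{Y_\pm}(\omega)|\le4\pi\tau\quad(|\omega|\le\pi/\tau). \tag{12}$$

Now let $w\in L^2[0,T]$ with $\|w\|_2\le\sqrt\tau/8$, and set $\zeta_j=-\int_{B_j}w\,dt$. Then $|\zeta_j|\le\tau/8$. Let $X^w$ be the corresponding concatenation, and put $f^w=X^w+w-Y$.

By (B1), $f^w$ has zero block means. By (B2),
$$\|f^w-f^{w'}\|_2\le(1+\lambda)\|w-w'\|_2.$$
By (B3), $f^0$ is supported on the first and last blocks, so $\|f^0\|_2\le12\sqrt\tau$. Hence $\|f^w\|_2\le(13+\lambda)\sqrt\tau$.

Choose $\delta$ so that $80\sqrt\delta+6\delta(13+\lambda)\le1/8$. By (11) and (12), the map
$$w\longmapsto\mathcal P(Y+f^w)$$
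is then a contraction of the ball $\|w\|_2\le\sqrt\tau/8$ into itself.

At its fixed point, put $X=X^w$, $f=f^w$ and $e=Y+f=X+w$. Then $X=e-\mathcal Pe$, so
$$\hat X=(1-\hat h)\,\widehat{e_-}+\overline{(1-\hat h)}\,\widehat{e_+}.$$
This gives (10), with $r=\frac32(|\widehat{f_-}|+|\widehat{f_+}|)$. The integral bound on $r$ is Plancherel's theorem. The pointwise bound follows from $|\widehat{f_\pm}(\omega)|\le|\omega|\sqrt T\,\|V_\pm\|_2$. Finally, $X-Y=f-w$. ∎

The contraction ratio is below $1/8$, so iteration from $w=0$ determines the pulse with geometric convergence.

### 4.5 Allocating the control amplitude

Fix the absolute constant $\gamma$ by $160\gamma\Omega\cdot56t_0=\delta$. Put
$$\Omega_*=\gamma\Omega,\qquad n_*=\sqrt{\Omega_*T},\qquad\omega_*=\Omega_*/n_*.$$
Assume $n_*\ge1$. Then the blocks of Section 4.2 exist, and $160\,\Omega_*\tau\le\delta$.

Let $W_k=2^k\omega_*$, for those integers $k\ge0$ with $W_k<\Omega_*$. The bands $[W_k,2W_k]$ cover $(\omega_*,\Omega_*]$. Choose any depths $L_k\ge0$ within the budget
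$$\sum_kW_kL_k\le2\Omega_*. \tag{13}$$
Take $\lceil n_*\rceil$ rates equal to $16\omega_*$. For each $k$, take $\lceil L_k\rceil$ further rates equal to $32W_k$.

We have $\sum_kW_k\le2\Omega_*$ and $\lceil L_k\rceil\le3\Omega_*/W_k$. Therefore
$$\sum_i\kappa_i\le32\Omega_*+128\Omega_*\le\frac\delta\tau,\qquad\sum_i\frac1{\kappa_i}\le\frac{n_*}{8\omega_*}+\frac3{32}\sum_k\frac{\Omega_*}{W_k^2}\le\frac T4.$$
So Lemma 2 applies. We estimate the integral (7) on three ranges.

- For $|\omega|\le\omega_*$, we have $\Psi^2\le(|\omega|/2\omega_*)^{n_*}$ and $r\le C\tau$.
- For $W_k\le|\omega|\le2W_k$, we have $S\Psi^2\le S(W_k)e^{-L_k}$. Also $\int_{|\omega|\le\Omega_*}(C\tau+r)^2d\omega\le C\tau$.
- For $|\omega|>\Omega_*$, we use $S\le S(\Omega_*)$ and Plancherel's theorem.

Since $\tau\le1/\Omega_*$, the pulse satisfies
$$J\le C\Big[\rho(\Omega_*,T)+\frac1{\Omega_*}\max_kS(W_k)e^{-L_k}+S(\Omega_*)\|X\|_2^2\Big],\qquad\|X\|_2^2=13T. \tag{14}$$
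If there are no bands, the middle term is zero.

### 4.6 Bounding the cost of an arbitrary pulse

A bounded function that starts away from zero and changes at a limited rate cannot have a small Fourier transform over too wide a band. The following lemma makes this quantitative. It is proved in Supplementary Note 1.

**Lemma 3.** *Let $\Omega T\ge1$. Let $F$ be a function from $[0,T]$ to a Hilbert space with $\|F\|\le1$, Lipschitz constant at most $\Omega$, and $\|F(0)\|\ge\eta>0$. There are $c>0$ and $K_0\ge1$, depending only on $\eta$, such that for all $K\ge K_0$,*
$$\int S\|\hat F\|^2\frac{d\omega}{2\pi}\ge c\Big[\frac{\theta(K\Omega)}{K\Omega}+\rho(K\Omega,T)\Big].$$

The remaining term of $\mathcal E$ comes from Plancherel's theorem. By (3) and integration by parts,
$$\|\hat F(\omega)\|^2\le\big(8+2\|\widehat{\dot F}(\omega)\|^2\big)/\omega^2,$$
where $\dot F$ is the derivative on $(0,T)$. Hence
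$$\int_{|\omega|>W}\|\hat F\|^2\frac{d\omega}{2\pi}\le\frac8{\pi W}+\frac{2\Omega^2T}{W^2}.$$
For $W=12\Omega/v$ and $\Omega T\ge1$, the right side is at most $vT/2$. The integral over all frequencies is at least $vT$. Every admissible pulse therefore has
$$J\ge\frac v2\,T\,S(12\Omega/v). \tag{15}$$

### 4.7 Proving the optimality of the pulses

**Theorem 1.** *Let $v>0$. There are absolute constants $\gamma,C>0$, and constants $c,K>0$ depending only on $v$, such that*
$$c\,\mathcal E(K\Omega,T)\le J^*(\Omega,T)\le C\,\mathcal E(\gamma\Omega,T).$$
*The lower bound holds for $\Omega T\ge1$, and the upper bound for $\gamma\Omega T\ge1$. The upper bound is also valid when $v=0$. It is achieved by a $C^\infty$ pulse that drives only $\Sigma_x$ and $\Sigma_y$ and does not depend on the operators $A_a$.*

*Proof.* For the lower bound, apply Lemma 3 with $\eta=\sqrt v$, using (3). Combine it with (15), taking $K=\max\{K_0,12/v\}$.

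For the upper bound, let $L(\omega)=\log^+(S(\omega)/\theta(\Omega_*))$ and $L_k=L(W_k)$. Since $L$ is nonincreasing, $W_kL_k\le2\int_{W_k/2}^{W_k}L\,d\omega$. Summing over $k$ gives (13). We also have $S(W_k)e^{-L_k}\le\theta(\Omega_*)$, so (14) is the claimed bound. ∎

The competing pulses may use all of $\mathfrak{su}(d)$. The restriction to an SU(2) subspace, introduced in [1] for computational convenience, therefore costs only constants.

**Corollary.** *Let $v_{\rm in}>0$ and $J^*(\Omega)=\inf_{T\ge1/\Omega}J^*(\Omega,T)$. With $c,K$ depending only on $v_{\rm in}$,*
$$c\,\frac{\theta(K\Omega)}\Omega\le J^*(\Omega)\le C\,\frac{\theta(\gamma\Omega)}\Omega\,\log^2\Big(2+\frac{g^2}{\Omega\,\theta(\gamma\Omega)}\Big).$$

*Proof.* The lower bound is Lemma 3. For the upper bound, write $\theta=\theta(\Omega_*)$ and choose $T$ so that $n_*=1+\log_2(1+g^2/(\Omega_*\theta))$. Then
$$\rho(\Omega_*,T)\le\pi g^22^{-n_*}/\Omega_*^2\le\pi\theta/\Omega_*.$$
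By (5), $TS(\Omega_*)\le e\,n_*^2\theta/\Omega_*$. ∎

### 4.8 Treating noise of arbitrary strength

For Gaussian noise, the lower bound does not need perturbation theory.

**Theorem 2.** *Let the $b_a$ be Gaussian, let $v_{\rm in}>0$, and put $\Omega'=\Omega+2\sqrt m\,g$. There are $c,K>0$, depending only on $v_{\rm in}$, such that every pulse with $\|H_{\rm ctrl}\|\le\Omega/2$ and $T\ge1/\Omega$ has*
$$\varepsilon\ge\min\Big\{\frac{v_{\rm in}}{16},\ c\Big[\frac{\theta(K\Omega')}{K\Omega'}+\rho(K\Omega',T)\Big]\Big\}.$$
*The pulse need not reach the target in the absence of noise.*

*Proof.* Let $\Pi=U(T)^\dagger|\psi_{\rm tar}\rangle\langle\psi_{\rm tar}|U(T)$. In the Hilbert–Schmidt norm, $\langle\|\Pi-P\|_{\rm HS}^2\rangle=2\varepsilon$.

As a function of $b\in L^2[0,T]$, the matrix $\Pi$ is continuously differentiable, with bounded derivative
$$\frac{\delta\Pi}{\delta b_a(t)}=i[A_a(t),\Pi],\qquad A_a(t)=U(t)^\dagger A_aU(t).$$
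Put
$$G_a(t)=\tfrac1{\sqrt2}\big\langle i[A_a(t),\Pi]\big\rangle,\qquad Z=\sqrt2\sum_a\int_0^TG_a(t)\,b_a(t)\,dt.$$
Gaussian integration by parts [20] gives $\langle b_a(s)\Pi\rangle=\langle b_a(s)Z\rangle$ for all $a$ and $s$. So $Z$ is the orthogonal projection of $\Pi-P$ onto the closed linear span of the noise. Bessel's inequality yields
$$\varepsilon\ge\int S\sum_a\|\hat G_a\|_{\rm HS}^2\,\frac{d\omega}{2\pi}.$$

It remains to check the hypotheses of Lemma 3 for $G=(G_1,\dots,G_m)$. For Hermitian $B$ and a rank-one projector $\Pi$, the quantity $\|[B,\Pi]\|_{\rm HS}^2$ is twice the variance of $B$ in the state $\Pi$. It is thus at most $2\|B\|^2$, and so $\|G\|\le1$.

Next, $\|\dot A_a(t)\|\le(\Omega+2|b(t)|)\|A_a\|$ and $\langle|b|\rangle\le\sqrt m\,g$. Hence $G$ has Lipschitz constant at most $\Omega'$.

Finally, $G_a(0)=i[A_a,\langle\Pi\rangle]/\sqrt2$ and $\|\langle\Pi\rangle-P\|_{\rm HS}\le\sqrt{2\varepsilon}$. Therefore $\|G(0)\|\ge\sqrt{v_{\rm in}}-2\sqrt\varepsilon$. If $\varepsilon\le v_{\rm in}/16$, Lemma 3 applies with $\eta=\sqrt{v_{\rm in}}/2$. ∎

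Since $\theta>0$, this answers the existence question of [1] in the negative for this class of noise. No pulse cancels the noise, and longer pulses of the same amplitude cannot make the error tend to zero.

### 4.9 Mitigating unknown noise

If $S$ is unknown, we share the budget (13) equally among the bands.

**Theorem 3.** *(a) Let $\gamma\Omega T\ge1$ and $\ell=\max\{1,\lceil\log_2\sqrt{\gamma\Omega T}\rceil\}$. There is a smooth admissible pulse, depending only on $\Omega$, $T$ and the two states, such that for every $S$ and all $A_a$ as in Section 2,*
$$J\le C\Big[\frac{\theta(\gamma\Omega/\ell)}\Omega+\rho(\gamma\Omega,T)+TS(\gamma\Omega)\Big].$$

*(b) Let $v_{\rm in}>0$ and $n=\sqrt{\Omega T}>\gamma^{-2}$. For every admissible pulse there is $W\in[\Omega/n,\Omega/\sqrt n]$ such that, for the spectrum $S=S_0\mathbf 1_{|\omega|\le W}$,*
$$J\ge\frac{cS_0}\Omega\exp\Big(-\frac{8K\Omega}{W\log_2n}\Big),\qquad\text{whereas}\qquad J^*(\Omega,T)\le\frac{CS_0}\Omega\,e^{-\gamma\Omega/W}.$$
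*Here $c$ and $K$ depend only on $v_{\rm in}$.*

*Proof.* (a) There are at most $\ell$ bands, so $L_k=\Omega_*/(\ell W_k)$ satisfies (13). By (5), $S(W_k)e^{-L_k}\le\theta(\Omega_*/\ell)$. Insert this in (14).

(b) Take $S_0=1$, and let $K=K_0$ be the constant of Lemma 3 for $\eta=\sqrt{v_{\rm in}}$. Put $\ell'=1+\lfloor\frac12\log_2n\rfloor$. For $0\le k<\ell'$, let
$$W'_k=2^k\Omega/n,\qquad L'_k=\frac{2K\Omega}{\ell'W'_k}.$$
Let $J_k$ be the cost of the given pulse for the flat spectrum of bandwidth $W'_k$.

Consider the mixture $S=\sum_ke^{L'_k}\mathbf 1_{|\omega|\le W'_k}$. It satisfies
$$\int_0^\infty\log^+S\,d\omega\ge\sum_kL'_kW'_k/2=K\Omega,$$
so $\theta(K\Omega)\ge1$. The cost is linear in the spectrum, so Lemma 3 gives $\sum_ke^{L'_k}J_k\ge c/\Omega$. Some $k$ therefore has $J_k\ge c\,e^{-L'_k}/(\Omega\ell')$. Since $L'_k\ge2\sqrt n/\ell'\ge\log\ell'$, we get $J_k\ge c\,e^{-2L'_k}/\Omega$. This proves the first inequality.

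For the second, apply the upper bound of Theorem 1 to the flat spectrum. We have $\theta(\gamma\Omega)=e^{-\gamma\Omega/W}$, and $S(\gamma\Omega)=0$ because $W<\gamma\Omega$. Also $\gamma\Omega\,\rho(\gamma\Omega,T)\le2^{-\sqrt\gamma\,n}\le e^{-\gamma\Omega/W}$, because $\Omega/W\le n$ and $\gamma<1/4$. ∎

Thus learning the spectrum can be worth a factor of order $\log(\Omega T)$ in amplitude, and within this class it is never worth more.

## 5. Results

We now apply the theorems to standard noise models. All results are analytical.

### 5.1 Qubit with pure dephasing

Let $d=2$, $m=1$ and $A_1=\sigma_z$. Here $v=0$, and the state can wait at a pole of the Bloch sphere, where the noise does no harm. This removes the last term of $\mathcal E$.

**Theorem 4.** *Suppose $\psi_{\rm in}$ is not an eigenstate of $\sigma_z$. Then the two inequalities of Theorem 1 hold with $\mathcal E(\Omega,T)$ replaced by $\theta(\Omega)/\Omega+\rho(\Omega,T)$, and with $c,K$ depending only on $v_{\rm in}$. Consequently,*
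$$c\,\frac{\theta(K\Omega)}\Omega\le J^*(\Omega)\le C\,\frac{\theta(\gamma\Omega)}\Omega.$$

*Proof.* The lower bound is Lemma 3. For the upper bound, choose axes so that $\psi_{\rm in}$ lies in the $xz$ plane, and take $H_{\rm ctrl}=\dot\vartheta\,\sigma_y/2$. Then $F$ is a fixed unit vector times $X(t):=\sin\vartheta(t)$, where $\vartheta$ is the signed polar angle. So (7) holds with this scalar $X$. A final rotation about $z$ sets the azimuth of the target and does not change $F$.

In the first block, move from the initial angle to $\pi/2$, then to $-\pi/2$, and then to $0$. In the last block, move from $0$ to $\pi/2$, then to $-\pi/2$, then to the target angle, and apply the $z$ rotation. In both blocks, let the motion take total time $t_0$, and let $z_0$ be the integral of $X$ over it. Rest at $\pm\pi/2$ for the times $\frac12[\tau-t_0\pm(\zeta-z_0)]$.

In every other block take $\vartheta=x\,\chi(t/\tau)$, with $t$ measured from the start of the block and $|x|\le1$. Here $\chi$ is a fixed smooth bump on $(0,1)$ with $0\le\chi\le1$, $\int\chi\ge1/2$ and $|\chi'|\le10$. The block integral of $X$ is odd in $x$, with derivative at least $\tau/4$. It therefore takes each value $\zeta\in[-\tau/8,\tau/8]$, and $x$ is $4/\tau$-Lipschitz in $\zeta$.

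Properties (B1)–(B3) now hold with $Y=0$. We take $\lambda$ large enough to cover both this construction and that of Section 4.2. Lemma 2 gives $\|X\|_2^2\le C\tau$. By (5), the last term of (14) is then at most $C\theta(\Omega_*)/\Omega_*$. Choose the $L_k$ as in Theorem 1. The final assertion follows because $\rho(\Omega_*,T)\to0$ as $T\to\infty$. ∎

### 5.2 Qubit with multi-axis telegraph noise

The model simulated in [1] has noise $g_x\beta_x(t)\sigma_x+g_z\beta_z(t)\sigma_z$. The $\beta$'s are independent telegraph processes with correlation $e^{-2\Gamma|t|}$. In our notation,
$$g^2=g_x^2+g_z^2,\qquad v=\frac{\min\{g_x^2,g_z^2\}}{g^2},\qquad S(\omega)=\frac{4\Gamma g^2}{\omega^2+4\Gamma^2}.$$
The bound $S\le4\Gamma g^2/\omega^2$ gives $\theta(\Omega)\le16\Gamma g^2/\Omega^2$. It also gives $\rho(\Omega,T)\le4\Gamma g^2T/\Omega^2$ when $\Omega T\ge4$. For $\Omega\ge\Gamma$ and $\gamma\Omega T\ge4$, Theorem 1 becomes
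$$J^*(\Omega,T)\asymp\frac{\Gamma g^2T}{\Omega^2},$$
for every initial and target state, with constants depending only on $v$. At $T=4/(\gamma\Omega)$, Equation (4) gives the exact infidelity bound
$$\varepsilon\le C\Big(\frac{\Gamma g^2}{\Omega^3}+\frac{g^4}{\Omega^4}\Big).$$
The pulse of Theorem 3(a) achieves the same orders without knowledge of $\Gamma$, $g_x$ or $g_z$, since $\ell^2\le C\,\Omega T$.

### 5.3 Spectral tails and cutoffs

Assume $v_{\rm in}>0$, optimize the duration, and let $\Omega\to\infty$ with the noise fixed.

*Power-law tails.* Let $S(\omega)\asymp\omega^{-p}$ at high frequency, with $p>1$. Then $S\le C_S\,\omega^{-p}$ everywhere, which together with (5) gives $\theta(\Omega)\asymp\Omega^{-p}$. The choice $n_*=p+1$ makes all three terms of $\mathcal E$ of order at most $\Omega^{-1-p}$. Hence
$$J^*(\Omega)\asymp\Omega^{-1-p}.$$
For Gaussian noise with $p\le3$, Theorem 2 and Equation (4) show that the optimal *exact* infidelity has this order as well, at any fixed $g$.

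*Soft cutoffs.* Let $S=S_0\exp(-|\omega/\Lambda|^p)$ with $p>0$. The water level is given by
$$\log\frac{S_0}{\theta(\Omega)}=\Big(\frac{(p+1)\,\Omega}{p\,\Lambda}\Big)^{p/(p+1)}.$$
The corollary then gives
$$J^*(\Omega)=\frac{S_0}\Omega\exp\Big[-\Theta\big((\Omega/\Lambda)^{p/(p+1)}\big)\Big].$$
The exponent is $1/2$ for an exponential cutoff and $2/3$ for a Gaussian one. In both cases the optimum is far larger than the noise level at the drive frequency would suggest.

*Sharp cutoff.* For $S=S_0\mathbf 1_{|\omega|\le\Lambda}$ we have $\theta(\Omega)=S_0e^{-\Omega/\Lambda}$, so $J^*(\Omega)=(S_0/\Omega)\,e^{-\Theta(\Omega/\Lambda)}$. This is the scaling found in [14], with the drive amplitude in place of the pulse rate. Here it holds for smooth pulses, multi-axis noise and any dimension.

## 6. Discussion and future work

We have determined, up to constants, the value of the noise-mitigation problem that [1] treats by numerical search. The pulses are smooth and obey a prescribed amplitude bound by construction. They need two control axes, and they come from a convergent iteration.

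Several extensions follow directly. For correlated noise or a stationary quantum bath, the second-order cost is the quadratic form (2) with a positive spectral matrix. Our lower bounds on $J$ hold for any nonincreasing $S$ below that matrix, and our upper bounds for any such $S$ above it. A quasi-static noise component adds nothing to $J$ for our pulses, because $\hat X(0)=0$. The last block may end at any element of SU(2), and (7) holds for every input state in $\mathcal V$. The construction therefore also gives single-qubit gates with the same upper bound.

The results have three limitations.

First, the constants are explicit in principle but very poor. The theorems identify scaling laws. They give no useful numerical guarantee at the short durations simulated in [1], where $\Omega T\approx8$. For rapidly decaying spectra, the rescaling of $\Omega$ means that we determine the error exponent only up to a constant factor.

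Second, the upper bounds concern the second-order cost. They control the exact infidelity only up to the remainder in (4). For rapidly decaying spectra at fixed coupling, higher orders may dominate, and we do not claim that Theorem 2 is then tight.

Third, the two bounds are proved to match only for nonincreasing spectra. Spectra with peaks away from zero frequency remain open.

It would be interesting to find the sharp constant that converts drive amplitude into a water-filling rate. A second question is whether the law extends to all orders in the noise, with $S$ replaced by a spectrum that includes its convolution powers.

## Supplementary Note 1: Proof of Lemma 3

Let $f(t)=\langle F(0)|F(t)\rangle/\|F(0)\|$. Then $|f|\le1$, $f(0)\ge\eta$, the Lipschitz constant of $f$ is at most $\Omega$, and $|\hat f|\le\|\hat F\|$. It suffices to bound $\int S|\hat f|^2d\omega$ from below by each of the two terms. The constants $B_1,B_2,B_3,B_4$ below depend only on $\eta$.

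The function $\hat f$ is entire, and $|\hat f(z)|\le1/{\rm Im}\,z$ in the upper half-plane. Put $\kappa=2\Omega/\eta$. We have ${\rm Re}\,f(t)\ge\eta-\Omega t$ on $[0,T]$, and $\eta-\Omega t\le0$ for $t\ge T$. Hence
$$|\hat f(i\kappa)|\ge\int_0^\infty(\eta-\Omega t)e^{-\kappa t}dt=\frac\eta{2\kappa}. \tag{S1}$$

**Step 1: a Bode-type inequality.** Fix $0<W\le\kappa$. Let $D$ be the part of the disc $|z-i\kappa|<\varrho:=\sqrt{\kappa^2+W^2}$ that lies above the real axis. Its boundary consists of the chord $[-W,W]$ and an arc.

Let $\mu$ be the harmonic measure of $D$ seen from $i\kappa$. We use the standard facts that harmonic measure increases with the domain, and that $\log|\hat f(i\kappa)|\le\int\log|\hat f|\,d\mu$ [21].

Comparison with the half-plane shows that $d\mu\le d\omega/(\pi\kappa)$ on the chord. Comparison with the disc shows that, on the arc, $\mu$ is at most the uniform probability measure on the circle. Over that circle, the mean of $\log|{\rm Im}\,z|$ is $\log(\varrho/2)\ge\log(\kappa/2)$, and $|{\rm Im}\,z|\le(1+\sqrt2)\kappa$. Therefore
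$$\int_{\rm arc}\log^+\frac\kappa{{\rm Im}\,z}\,d\mu\le\log(2+2\sqrt2)<2.$$
Together with (S1), this gives
$$\int_{-W}^W\log\big(\kappa^2|\hat f|^2\big)\,d\mu\ge-B_1,\qquad B_1=4+\log(4/\eta^2). \tag{S2}$$
This bound does not depend on $T$.

We also need lower bounds on $\mu$. Put $\alpha=\arctan(W/\kappa)\le\pi/4$ and $\nu=\pi/(\pi-\alpha)\in(1,4/3]$. The map
$$s(z)=\Big(\frac{W+z}{W-z}\Big)^\nu$$
takes $D$ conformally onto the upper half-plane. It sends the chord to $s>0$, and $i\kappa$ to $e^{i(\pi-\nu\alpha)}$. So on the chord,
$$d\mu=\frac{\sin(\nu\alpha)}\pi\,\frac{ds}{|s-e^{i(\pi-\nu\alpha)}|^2}.$$
The chord has mass $\mu_0=\nu\alpha/\pi\ge W/(4\kappa)$.

For $|\omega|\le W/2$ we have $s\le9$, $ds/d\omega\ge8/(27W)$, and $\sin(\nu\alpha)\ge W/(\sqrt2\,\kappa)$. Hence $d\mu\ge c_1\,d\omega/\kappa$ on this interval, with $c_1>0$ an absolute constant.

Let $L\ge0$ be integrable, even, and nonincreasing in $|\omega|$. Then
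$$\int_{-W}^WL\,d\mu\ge\frac{2c_1}\kappa\int_0^{W/2}L\,d\omega\ge\frac{c_1}\kappa\int_0^WL\,d\omega.$$
Jensen's inequality for the probability measure $\mu/\mu_0$ on the chord, combined with (S2), yields
$$\int_{-W}^We^L|\hat f|^2d\omega\ge\frac{\pi\mu_0}\kappa\exp\Big[\frac1{\mu_0}\Big(\frac{c_1}\kappa\int_0^WL\,d\omega-B_1\Big)\Big]. \tag{S3}$$
In particular, taking $L=0$,
$$E_W:=\int_{-W}^W|\hat f|^2d\omega\ge\frac{\pi W}{4\kappa^2}\,e^{-4B_1\kappa/W}\qquad(0<W\le\kappa). \tag{S4}$$

**Step 2: the water level.** Take $K$ large enough that $c_1K\eta/2\ge B_1+1$. Put $\theta=\theta(K\Omega)$, $L=\log^+(S/\theta)$ and $W=\sup\{\omega:S(\omega)>\theta\}$. Then $\int_0^WL\,d\omega=K\Omega$, and $S=\theta e^L$ on $(-W,W)$.

If $W\le\kappa$, then (S3) gives
$$\int S|\hat f|^2d\omega\ge\frac{\pi\theta}\kappa\,\mu_0e^{1/\mu_0}\ge\frac{\pi\theta}\kappa.$$
If $W>\kappa$, then (S4) gives
$$\int S|\hat f|^2d\omega\ge\theta E_\kappa\ge\frac{\pi\theta}{4\kappa}\,e^{-4B_1}.$$
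In both cases the integral is at least $c\,\theta(K\Omega)/\Omega$.

**Step 3: the finite duration.** Recall that $n=\sqrt{\Omega T}\ge1$ and $\omega_T=\Omega/n\le\kappa$, so that $T\omega_T=n$. Let $\|\cdot\|_W$ denote the root mean square over $[-W,W]$. By (S4),
$$\|\hat f\|_{\omega_T}\ge\Omega^{-1}e^{-B_2n}.$$

Let $Q$ be the Taylor polynomial of $\hat f$ at $0$ of degree $N-1$. For real $\omega$,
$$|\hat f(\omega)-Q(\omega)|\le\frac{T\,(T|\omega|)^N}{N!}\le\Delta\Big(\frac{|\omega|}{\omega_T}\Big)^N,\qquad\Delta=\frac{n^2}\Omega\Big(\frac{en}N\Big)^N.$$

Let $W\le\omega_T$. Expand $Q$ in the Legendre polynomials $P_k(\omega/W)$. Use $|P_k(x)|\le\max\{1,2|x|\}^k$, the identity $\sum_{k<N}(2k+1)=N^2$, and the Cauchy–Schwarz inequality. This gives
$$\|Q\|_{\omega_T}\le N\,(2\omega_T/W)^N\,\|Q\|_W.$$
Therefore
$$\|\hat f\|_{\omega_T}\le N\,(2\omega_T/W)^N\,\|\hat f\|_W+(1+N2^N)\Delta.$$

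Choose $N=\lceil B_3n\rceil$, with $B_3$ large enough that the last term is at most $e^{-B_2n}/(2\Omega)$ for all $n\ge1$. We have $E_W=2W\|\hat f\|_W^2$ and $W/2\omega_T\le1/2$. Absorbing the factors $N$ and $e^{B_2n}$ into the power gives
$$E_W\ge\frac W{\Omega^2}\Big(\frac W{2\omega_T}\Big)^{B_4n}\qquad(0<W\le\omega_T). \tag{S5}$$

Now take $K\ge\max\{1,B_4^2\}$. Put $n'=\sqrt K\,n$ and $\omega'=\sqrt K\,\omega_T$, which are the values of $n$ and $\omega_T$ at amplitude $K\Omega$. For every $W\le\omega'$,
$$E_W\ge\frac W{(K\Omega)^2}\Big(\frac W{2\omega'}\Big)^{n'}.$$
For $W\le\omega_T$, this follows directly from (S5). For $\omega_T<W\le\omega'$, it follows from $E_W\ge E_{\omega_T}\ge\omega_T\Omega^{-2}2^{-B_4n}$.

The right side is at least the value of $\rho(K\Omega,T)$ for the flat spectrum $\mathbf 1_{|\omega|\le W}$. For $W>\omega'$, that value no longer changes, while $E_W$ only increases. So
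$$\int S|\hat f|^2d\omega\ge\rho(K\Omega,T)$$
for every flat spectrum. Both sides are linear in $S$, and every nonincreasing integrable spectrum is a positive superposition of flat ones. The inequality therefore holds for all $S$. Together with Step 2, this proves the lemma. ∎
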